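\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Symbols}{\medskip\noindent\textbf{\textit{Symbols:}} }
\newcommand{\Rules}{\medskip\noindent\textbf{\textit{Local rules:}} }
\newcommand{\Behavior}{\medskip\noindent\textbf{\textit{Global behavior:}} }

\title{Sublinear block gluing, aperiodicity and entropy\\ of bidimensional subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gangloff and Sablik proved that a linearly block gluing $\Z^2$-subshift of finite type (SFT) can be aperiodic, and can have any non-negative $\Pi_1$-computable entropy. We make the gap sublinear in both results. There is an aperiodic $O(n^{15/16})$-block gluing SFT. For every regular gap function $f$ with $\sum f(n)/n^2=\infty$, such as $n/\log n$, every non-negative $\Pi_1$-computable number, zero included, is the entropy of an aperiodic $O(f)$-block gluing SFT with decidable language. The divergence of the series is necessary for this statement. This answers two questions of Salo and T\"orm\"a.
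\end{abstract}

\section{Introduction}

The entropies of $\Z^2$-SFTs are the non-negative $\Pi_1$-computable numbers~\cite{HM}. Mixing can destroy this freedom: if any two square blocks can be glued at a constant distance, then periodic points are dense and the entropy is computable~\cite{PS}. To locate the change of behavior, Gangloff and Sablik~\cite{GS} allowed the distance to be a function $f(n)$ of the size of the blocks. The following is known.

\begin{itemize}
\item \textbf{Sub-logarithmic gap:} if $f(n)=o(\log n)$, periodic points are still dense and the entropy is still computable~\cite{GS}.
\item \textbf{Linear gap:} there are aperiodic examples, and all non-negative $\Pi_1$-computable entropies occur~\cite{GS}. Salo and T\"orm\"a~\cite{ST} gave an aperiodic example with zero entropy.
\item \textbf{Intermediate gaps:} many functions between $\log n$ and $n$ are optimal gap functions of SFTs~\cite{ST}. Salo and T\"orm\"a ask whether a sublinearly block gluing SFT can be aperiodic with zero entropy, and whether it can have an arbitrary $\Pi_1$-computable entropy \cite[Questions 2 and 3]{ST}.
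\item \textbf{Beyond finite type:} for subshifts with decidable language, Gangloff and Hellouin de Menibus~\cite{GH} found a threshold. The entropy is computable if $\sum f(n)/n^2$ converges at a computable rate, and it can be any $\Pi_1$-computable number if the series diverges.
\end{itemize}

We answer both questions of~\cite{ST} positively, and we show that the threshold of~\cite{GH} is reached by SFTs. The gap functions we use are called \emph{regular} (Definition~\ref{def.regular}). They include the orders of growth $n^{15/16}$, $n/\log n$ and $n/(\log n\log\log n)$.

\begin{theorem}\label{thm.entropy}
Let $f$ be a regular gap function.
\begin{enumerate}
\item If $\sum f(n)/n^2=\infty$, the entropies of aperiodic $O(f)$-block gluing $\Z^2$-SFTs with decidable language are exactly the non-negative $\Pi_1$-computable numbers.
\item If $\sum f(n)/n^2<\infty$, every $O(f)$-block gluing subshift with at least two configurations has positive entropy. If moreover the series converges at a computable rate and the language is decidable, the entropy is computable.
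\end{enumerate}
\end{theorem}

The first part is the new one. The second comes from~\cite{GH} and shows that the first is sharp. Aperiodicity survives well below this threshold.

\begin{theorem}\label{thm.aperiodic}
There is an aperiodic $O(n^{15/16})$-block gluing $\Z^2$-SFT.
\end{theorem}

The construction of~\cite{GS} completes a block into a larger cell of a Robinson hierarchy, which takes linear room. We cut the block where it stands and cover the cut with a thin wall. The difficulty is that this wall must also interrupt walls much thicker than itself, while walls must not be able to interrupt each other in a cycle. We exclude cycles with labels in the style of bounded time-stamp systems~\cite{IL}. The idea of choosing an identifier outside the lists carried by other labels appears in~\cite{AAD}. Directed graphs of large girth in which every small set is dominated are constructed in~\cite{AHL}.

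Two problems are not solved here: non-computable entropy under the threshold when the language is undecidable, and the exact gap at which periodic points disappear. They are stated at the end.

\bigskip

The paper has the following structure:
\begin{itemize}
\item Section~\ref{sec.def} contains the definitions.
\item Section~\ref{sec.embedding} reduces both theorems to an embedding theorem and outlines its proof.
\item Section~\ref{sec.construction} constructs the subshift.
\item Sections~\ref{sec.gluing}, \ref{sec.aperiodicity} and~\ref{sec.entropy} treat its gluing property, its aperiodicity and its entropy.
\end{itemize}

\section{Definitions}\label{sec.def}

\subsection{Subshifts and entropy}

An \textbf{SFT} is the set $X\subset\mathcal A^{\Z^2}$ of configurations avoiding a given finite list of patterns, where $\mathcal A$ is finite. A pattern is \textbf{locally admissible} if it contains no pattern of the list. It is in the \textbf{language} if it appears in a configuration of $X$. An \textbf{$n$-block} is a pattern on an $n\times n$ square, and $N_n(X)$ is the number of $n$-blocks in the language. The \textbf{entropy} is
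\[h(X)=\lim_n \frac{\log_2 N_n(X)}{n^2}.\]
A real number is \textbf{$\Pi_1$-computable} if it is the infimum of a computable sequence of rationals.

A non-empty subshift is \textbf{aperiodic} if no configuration has a non-zero period. By the pigeonhole principle, a $\Z^2$-SFT which has a configuration with a non-zero period has a configuration with finite orbit. Distances in $\Z^2$ are taken for the norm $\|\cdot\|_\infty$.

\subsection{Block gluing and regular gap functions}

\begin{definition}[\cite{GS}]
A subshift is \textbf{$f$-block gluing} if, for all $n$-blocks $p,q$ of its language and all $u\in\Z^2$ with $\|u\|_\infty\ge n+f(n)$, some configuration contains $q$ at the origin and $p$ at position $u$. It is \textbf{$O(f)$-block gluing} if it is $Kf$-block gluing for some constant $K$.
\end{definition}

\begin{definition}\label{def.regular}
A function $f:\N^*\to\N^*$ is \textbf{regular} if it is non-decreasing, computable in time polynomial in $\log n$, satisfies $f(n)=o(n)$, and there is $c\ge1$ such that
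\begin{equation}\label{eq.regular}
\frac1c\Bigl(\frac nm\Bigr)^{15/16}\le\frac{f(n)}{f(m)}\le c\,\frac nm\qquad\text{for all } m\le n.
\end{equation}
\end{definition}

In particular $f(n)\ge n^{15/16}/c$. Since $f$ is non-decreasing, $\sum f(n)/n^2$ and $\sum f(2^i)/2^i$ converge or diverge together. The letter $C$ denotes constants that depend only on $f$.

\subsection{Machines}

Our machines are multitape Turing machines, simulated by one-dimensional cellular automata with a constant factor loss in time~\cite{Sm}. The control state stays at one end of the tape, and constant factors in space are absorbed by the alphabet. Each automaton has a blank state, and a blank tape stays blank.

\section{Embedding an SFT in a block gluing one}\label{sec.embedding}

\subsection{Statement and consequences}

\begin{theorem}\label{thm.embedding}
Let $f$ be regular and let $Y$ be a non-empty $\Z^2$-SFT. There is a $\Z^2$-SFT $X$ which contains a conjugate copy of $Y$ and has the following properties:
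\begin{enumerate}
\item $X$ is $O(f)$-block gluing and its language is decidable;
\item if $Y$ is aperiodic, so is $X$;
\item if $\sum f(n)/n^2=\infty$, then $h(X)=h(Y)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm.aperiodic} follows by taking $f(n)=\lceil n^{15/16}\rceil$ and for $Y$ the Robinson subshift~\cite{R}.

\begin{proof}[Proof of Theorem~\ref{thm.entropy}]\leavevmode
\begin{enumerate}
\item \textbf{Divergent series:}
By~\cite{HM}, the entropy of an SFT is $\Pi_1$-computable, and every $\Pi_1$-computable $h\ge0$ is the entropy of some $\Z^2$-SFT. Let $Y$ be the product of this SFT with an aperiodic SFT of zero entropy, such as Robinson's or the one of \cite[Theorem 1]{ST}. Then apply Theorem~\ref{thm.embedding}.

\item \textbf{Convergent series:}
The statement on computability is the first part of the main theorem of~\cite{GH}, which is proved there for block gluing subshifts in every dimension. Positivity follows from the same doubling argument, which we recall.

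Let $X$ be $g$-block gluing with $g=Kf$, and let $n$ be large enough for $g(n)\le n$. Glue two $n$-blocks side by side. Take two patterns obtained in this way, extend the first downwards and the second upwards into $3n$-blocks, and glue these vertically. This gives $N_{2n+g(3n)}(X)\ge N_n(X)^4$. Put $n_0=n$ and $n_{i+1}=2n_i+g(3n_i)$. Since $n_{i+1}\ge2n_i$, the series $\sum g(3n_i)/n_i$ converges, so $n_i\le B2^i$ for some $B$. Hence $h(X)\ge B^{-2}\log_2N_n(X)>0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm.embedding}}

A configuration of $X$ is a partition of the plane into rectangles, each filled with a pattern of $Y$. Some of these rectangles are \emph{walls}. A wall of length $L$ has thickness at least of order $f(L)$.

\begin{enumerate}
\item Any locally admissible pattern of width $n$ can be closed by a wall at distance $O(f(n))$, after changing its last $O(\log n)$ rows. Two closed patterns can be placed against each other. This gives block gluing.
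\item A line leaves each wall, meets another wall and turns left there. The labels prevent it from closing after four turns. It therefore spirals outwards, which rules out periodic configurations with walls.
\item Each turn of the spiral at scale $\ell$ comes with an empty rectangle of area of order $\ell f(\ell)$. When $\sum f(2^i)/2^i=\infty$, these rectangles force the walls to have density zero.
\item An invariant measure without walls is carried by configurations made of a single rectangle. These have the entropy of $Y$.
\end{enumerate}

\section{Construction of the subshift $X$}\label{sec.construction}

After recoding, $Y$ is defined by constraints on adjacent sites. The subshift $X$ has six layers. Apart from the constraints of $Y$, the rules are invariant under quarter turns, so we state each of them in one orientation.

\subsection{Cells layer}

\Symbols Each site records a \textbf{direction} in $\{N,W,S,E\}$, an \textbf{age} (young or old), which of its four edges are \textbf{borders}, and the flags below. We write $d^+$ for the direction $d$ turned counterclockwise, so that $N^+=W$ and $E^+=N$.

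\Rules Adjacent sites agree on their common edge. If this edge is not a border, they have the same direction and age, and they agree on the edges perpendicular to it. Thus the plane is partitioned into rectangles, possibly unbounded, called \textbf{cells}.

The \textbf{front} of an $N$-cell is its top row, its \textbf{back} is its bottom row and its \textbf{head} is its left column. Its \textbf{length} is its width and its \textbf{thickness} is its height. The \textbf{head corner} is the site common to the front and the head. Rotating gives:
\[\begin{array}{l|cccc}
\text{direction}&N&W&S&E\\\hline
\text{front}&\text{top}&\text{left}&\text{bottom}&\text{right}\\
\text{head}&\text{left}&\text{bottom}&\text{right}&\text{top}
\end{array}\]
A side exists only where there is a border. An unbounded cell, or a cell cut by the boundary of a finite pattern, may lack some sides, and the rules on these sides are then void.

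Each side carries flags, which are constant along it. A front is \textbf{live} or \textbf{linked}, and a linked front has a \textbf{pointer} to one of its two ends. A head is \textbf{linked} or \textbf{free}. A back is \textbf{proper} or \textbf{sealed}. A cell is live if its front is, and a \textbf{wall} is a live cell with a proper back.

\begin{itemize}
\item[(C1)] A live cell is young, and its head is linked.
\item[(C2)] A linked front of a $d$-cell lies, along its whole length, against the back of a single $d$-cell, called its \textbf{cover}. A linked head of a $d$-cell lies, along its whole length, against the back of a single $d^+$-cell. These backs are proper.
\item[(C3)] The cover of an old cell is young. Two old cells with directions in $\{N,S\}$ are never horizontally adjacent.
\item[(C4)] Suppose that an $N$-cell has a young cover. Consider the site diagonally above the designated end of its front, on the outer side. This site belongs to the cover, or to a cell of direction $E$ or $W$.
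\item[(C5)] A wall has thickness at least $t_0$, a constant fixed in Lemma~\ref{lem.cycle}.
\end{itemize}

\Behavior Consider a live $N$-cell. Follow its front to the left, and continue in a straight line beyond its head. By (C1) and (C2), the line then crosses only $W$-cells until it meets a live front, where we stop it. This line is the \textbf{track} of the cell. If it stops, it does so on the front of a wall of direction $W$, called the \textbf{successor} of the cell. The length of the successor is at least the thickness of the cell.

\medskip

In the next four layers, a rule involving several sites is imposed only when they all belong to the same cell, unless we say otherwise.

\subsection{Basis layer}

Each site carries a symbol of $Y$. Adjacent sites of the same cell obey the constraints of $Y$.

\subsection{Counters layer}

Old cells are blank in this layer. A young cell carries two counters, one running horizontally and one vertically. We describe the first in an $N$-cell; the second is its image by a diagonal reflection.

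\Symbols A bit, and a mode among \texttt{keep}, \texttt{flip} and \texttt{clear}.

\Rules From top to bottom, consecutive modes form one of the pairs
\[(\texttt{keep},\texttt{keep}),\quad(\texttt{keep},\texttt{flip}),\quad(\texttt{flip},\texttt{clear}),\quad(\texttt{clear},\texttt{clear}).\]
The top row has no \texttt{clear} and the bottom row has no \texttt{keep}. A site and its right neighbor have equal bits if the mode of the site is \texttt{keep}, and bits $0,1$ if it is \texttt{flip}. If it is \texttt{clear}, the neighbor has bit $0$.

\Behavior The columns, read as binary numbers, strictly increase from left to right.

\begin{lemma}\label{lem.counter}\leavevmode
\begin{enumerate}
\item The side lengths $a,b$ of a young cell satisfy $a\le2^b$ and $b\le2^a$. In particular they are both finite or both infinite. Conversely, the counters can be filled in a rectangle satisfying these inequalities.
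\item Consider a counter with at most $n<2^k$ successive values, in which the rule at one end of the binary words is not imposed. One can add $k$ positions at this end so that the rule holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is clear. For the second, let the new positions start from the value $0$.

At the most significant end, increment them by one when the adjacent old position has mode \texttt{clear}, and keep them otherwise. At the least significant end, increment them by one when the adjacent old position has mode \texttt{keep}, and clear them otherwise. In both cases the value never exceeds $n$.
\end{proof}

\subsection{Rulers layer}

In an $N$-cell the columns are successive times, from right to left. We use a machine $\mathcal R$ whose input $r$ is the length of the initial run of $1$s on its tape. It reads $r$, and then for $j=0,1,\dots$ it waits $2^j$ steps and tests whether $f(r2^j)\le2^j$. It halts at the first success. If this happens at stage $j$, its running time lies between $\max(r,2^j)$ and $c_0(r+2^j)$, for a constant $c_0\ge1$.

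\Symbols A \textbf{tick} mark, constant along columns, a color (black or white), a \textbf{tally} bit, and a state of the automaton simulating $\mathcal R$.

\Rules
\begin{itemize}
\item \textbf{Ticks:} a proper back is black. Above the back, a site is black exactly when the previous column is not a tick and its lower right neighbor is black. On a live front, a site is black exactly when its column is a tick.
\item \textbf{Tally:} the bits are copied from the previous column. If that column is a tick, they are shifted up by one, and a proper back receives a $1$.
\item \textbf{Machine:} after each tick, $\mathcal R$ restarts on the tally, with its control state on a proper back. It then makes one step per column. Proper backs and live fronts act as ends of the tape. In a tick column, the state on a proper back must be halting.
\end{itemize}

\Behavior The thickness of a wall bounds its length.

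\begin{lemma}\label{lem.ruler}\leavevmode
\begin{enumerate}
\item A wall has finite thickness $t$ and finite length $L$. They satisfy $f(L)\le Ct$, and hence $L\le Ct^{16/15}$.
\item For a large enough constant $K$ and all $t\ge Kf(n)$, this layer can be filled on $n$ consecutive columns of a wall of thickness $t$.
\item This layer can be filled in any finite cell with a linked front.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item \textbf{Upper bound on the length:}
A wall has a front and a back, so $t$ is finite. By the first rule, any $t$ consecutive columns contain a tick, and consecutive ticks are exactly $t$ columns apart.

Take $L$ consecutive columns, containing $r$ complete periods between ticks, so that $L\le(r+2)t$. If $r=0$, then $f(L)\le f(2t)\le Ct$. Otherwise the input in the last period is at least $\min(r,t)$. The machine halts in fewer than $t$ steps, so this input is at least $r$, and there is $j$ with $2^j\le t$ and $f(r2^j)\le2^j$. By~\eqref{eq.regular},
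\[f(L)\le f(3rt)\le c\,\frac{3t}{2^j}\,f(r2^j)\le3ct.\]

\item \textbf{Filling a wall:}
Start with a black tick column, a zero tally and a halted machine. The input in the $r$-th complete period is $r\le n/t$. Choose $j$ with $t/(8c_0)<2^j\le t/(4c_0)$. For $K$ large we have $f(r2^j)\le f(n)\le t/K\le2^j$ and $c_0r\le t/4$. So the machine halts within $t/2$ steps.

\item \textbf{Filling another cell:}
Use no tick, a black color, a zero tally and a blank tape.\qedhere
\end{enumerate}
\end{proof}

\subsection{Labels layer}

\subsubsection{Domination of binary words}

Let $M_j=2^{\lceil5j/16\rceil}$. Fix $j_0$ such that, for all $j\ge j_0$,
\[8jM_j^3\le2^{j-1}\qquad\text{and}\qquad M_j^4<2^{2j}.\]
Let $\lambda$ be a binary word of length at least $2^j$, with $j\ge j_0$. Starting from position $2^{j-1}+1$, read in $\lambda$ four consecutive words $A_0,A_1,A_2,A_3$, where $A_i$ has length $2jM_j^i$. They end no later than position $2^j$, so different values of $j$ use disjoint positions. We view $A_{i+1}$ as a list of $M_j$ words of the length of $A_i$. In this way $A_3$ splits into $M_j^3$ blocks of length $2j$.

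\begin{definition}
A word $\lambda'$ \textbf{dominates} $\lambda$ at level $j$ if $A_i(\lambda)$ is an entry of the list $A_{i+1}(\lambda')$ for $i=0,1,2$, and $A_0(\lambda')$ is not a block of $A_3(\lambda)$.
\end{definition}

\begin{lemma}\label{lem.domination}
At level $j$, domination has no cycle of length four, and any set of at most $M_j$ words is dominated by a common word.
\end{lemma}

\begin{proof}
If $\lambda_{i+1}$ dominates $\lambda_i$ for $i=0,1,2$, then $A_0(\lambda_0)$ is a block of $A_3(\lambda_3)$. So $\lambda_0$ does not dominate $\lambda_3$. For the second claim, copy the words $A_0,A_1,A_2$ of the given set into the three lists. Then choose $A_0$ outside the at most $M_j^4<2^{2j}$ blocks to be avoided.
\end{proof}

\subsubsection{Transport and comparison of labels}

\Symbols In an $N$-cell, each row carries a \textbf{label symbol} and each column an \textbf{input symbol}. Each of these is a bit, with optional marks $\vdash$ and $\dashv$. Each site also carries a state of an automaton, the \textbf{comparator}. The \textbf{label} of a wall is the word formed by its label bits, from front to back.

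\Rules
\begin{itemize}
\item \textbf{Marks:} in label symbols, $\vdash$ occurs only on fronts and $\dashv$ only on backs. Every live front has $\vdash$ and every proper back has $\dashv$.
\item \textbf{Transport between cells:} across a linked front, the input symbols are copied into the input symbols of the cover. Across a linked head, the label symbols are copied into the input symbols of the adjacent cell.
\item \textbf{Comparison:} in an $N$-cell, put a barrier on the right of each column whose input symbol has $\vdash$, and on the left of each column whose input symbol has $\dashv$. The barriers cut the cell into \textbf{zones}. The comparator runs downwards in each zone separately, with the barriers as ends of the tape. It sees the input and label symbols of each site. On a live front, it is in its initial state in the columns with $\vdash$, and blank elsewhere.
\item \textbf{Verdict:} no \textbf{alarm} state occurs on a proper back.
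\end{itemize}

Consider a live $N$-cell of thickness $t$ with label bits $\lambda'$, and a zone of width $w$ whose right column has $\vdash$. Let $\lambda$ be the input bits of the zone, read leftwards. We say that a level $j\ge j_0$ \textbf{fails} if $2^j\le\min(w,t)$ and $\lambda'$ does not dominate $\lambda$ at level $j$.

\begin{lemma}\label{lem.comparator}
One can choose the comparator and a constant $c_1\ge1$ so that:
\begin{enumerate}
\item if a level $j$ with $c_12^j\le t\le2^{11j/9}$ fails, the zone has an alarm on the back;
\item if the zone has an alarm on the back, some level $j$ with $t\le c_12^{11j/9}$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
The $i$-th bit of $\lambda'$ is visible at time $i$. A signal of speed one stores it in the $i$-th column of the zone. For $j=j_0,j_0+1,\dots$, as long as the zone has $2^j$ columns, a machine waits for the first $2^j$ bits of $\lambda'$, fetches the prefixes of length $2^j$ of both words, and tests domination at level $j$. The test compares a word with the entries of a list one after the other, so it takes time $O(2^j)$. Thus level $j$ is decided at a time between $2^j$ and $C2^j$.

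When a level $j$ fails, a second machine, running in parallel, starts a binary countdown from $2^{\lceil11j/9\rceil}$. This replaces any countdown in progress. It uses space $O(j)$ and lasts between $2^{11j/9}$ and $C2^{11j/9}$ steps. The alarm is on while a countdown is running. Both claims follow by looking at time $t$.
\end{proof}

\Behavior By the rules on marks and transport, the label of a wall is read in a zone of its successor.

\begin{lemma}\label{lem.cycle}
If $t_0$ is large enough, no wall is its own fourth successor.
\end{lemma}

\begin{proof}
Suppose that four walls form a cycle, with thicknesses $t_i$ and lengths $L_i$, where $i\in\Z/4\Z$. By Lemma~\ref{lem.ruler},
\[t_i\le L_{i+1}\le Ct_{i+1}^{16/15}.\]
Let $t$ be the least thickness. Then all four are at most $Ct^{(16/15)^3}$. Choose $j$ with $c_12^j\le t<c_12^{j+1}$. We have $(16/15)^3<11/9$ and $t\ge t_0$. So if $t_0$ is large, then $j\ge j_0$ and all four thicknesses lie between $c_12^j$ and $2^{11j/9}$.

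There is no alarm on the four backs. By Lemma~\ref{lem.comparator}, each label dominates the previous one at level $j$. This contradicts Lemma~\ref{lem.domination}.
\end{proof}

\begin{lemma}\label{lem.label}
For a large enough constant $K$, all $t\ge Kf(n)$ and any sequence of at most $n$ input symbols, there is a label of length $t$ for which no zone has an alarm at time $t$.
\end{lemma}

\begin{proof}
Zones without $\vdash$ stay blank. For the others, by Lemma~\ref{lem.comparator}, it suffices that no level $j$ with $2^j\le t\le c_12^{11j/9}$ fails. For such a level and $K\ge cc_1$,
\[n\le(ct/K)^{16/15}\le2^{176j/135}\le2^{21j/16}.\]
So at most $n/2^j\le M_j$ zones have width at least $2^j$. Lemma~\ref{lem.domination} gives words $A_0,\dots,A_3$ which dominate all of them. The levels use disjoint positions, so they can be treated independently.
\end{proof}

\subsection{Shadows layer}

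This layer is used only for the entropy. It gives an empty rectangle along the part of a track which lies outside its wall.

\Symbols Four bits per site, which define four sets $\Sigma_N,\Sigma_W,\Sigma_S,\Sigma_E$, the \textbf{shadows}. In addition, each row of an $E$-cell is \textbf{opaque} or not, and likewise for the lines parallel to the direction in other cells.

\Rules These rules apply across borders. We state them for $\Sigma_N$.
\begin{itemize}
\item[(S1)] The site above the head corner of a live $E$-cell is in $\Sigma_N$. The site on the left of the head corner of a live $N$-cell is not.
\item[(S2)] Let $p\in\Sigma_N$. The site above $p$ is in $\Sigma_N$, unless $p$ is on the front of a live $N$-cell. The site on the right of $p$ is in $\Sigma_N$, unless $p$ is on the front of a live $E$-cell and in an opaque row.
\item[(S3)] In an opaque row of an $E$-cell with a sealed back, the site on the left of the back is not in $\Sigma_N$.
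\end{itemize}

\Behavior The shadow $\Sigma_N$ spreads upwards and to the right, $\Sigma_W$ upwards and to the left, and the other two spread downwards and sideways.

\begin{lemma}\label{lem.shadow}
Let $(0,0)$ be the head corner of a live $E$-cell. Suppose that its track does not stop at any of the sites $(0,1),\dots,(0,2\ell)$. Then the rectangle $[0,f(\ell)/C]\times[\ell,2\ell]$ contains no site of the front of a live $N$-cell.
\end{lemma}

\begin{proof}
By (S1) and (S2), the sites $(0,y)$ with $1\le y\le2\ell$ are in $\Sigma_N$. Let $r(y)\in\N\cup\{\infty\}$ be the supremum of the $r$ such that $[0,r]\times\{y\}\subset\Sigma_N$.

\begin{enumerate}
\item \textbf{The shadow widens:}
The segment $[0,r(y)]\times\{y\}$ meets no live $N$-front. Indeed such a front does not contain $(0,y)$, so its head corner would have its left neighbor in $\Sigma_N$, contrary to (S1). By (S2), $r$ is therefore non-decreasing. It remains to prove $r(\ell)\ge f(\ell)/C$, and we may assume that $r(\ell)$ is finite.

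\item \textbf{It is stopped by walls:}
For $1\le y\le\ell$, the site $(r(y),y)$ is on the front of a live $E$-cell $W_y$, in an opaque row. The site $(0,y)$ is in an $N$-cell, so $W_y$ has a back, and the site on the left of this back in row $y$ is in $\Sigma_N$. By (S3), $W_y$ is a wall.

\item \textbf{These walls use disjoint columns:}
Let $y<y'\le\ell$ with $W_y\ne W_{y'}$. Go up from row $y$ to row $y'$ in a column of $W_y$. By the first step we meet no live $N$-front. So by (C2) we see only $W_y$ and then $N$-cells. Hence this is not a column of $W_{y'}$.

\item \textbf{Total width:}
Let $L_i$ and $t_i$ be the lengths and thicknesses of the distinct walls $W_y$. Then $\sum L_i\ge\ell$. By Lemma~\ref{lem.ruler} and~\eqref{eq.regular},
\[r(\ell)\ge\sum t_i\ge\frac1C\sum f(L_i)\ge\frac1{cC}\sum\frac{\min(L_i,\ell)}{\ell}\,f(\ell)\ge\frac{f(\ell)}{cC}.\qedhere\]
\end{enumerate}
\end{proof}

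This completes the definition of $X$. It contains a copy of $Y$: take a single old $N$-cell filling the plane, any configuration of $Y$ in the basis layer, and constant symbols elsewhere (no tick, white, zero bits, blank tapes, no marks, empty shadows).

\section{Block gluing of $X$}\label{sec.gluing}

\subsection{Closing one side of a pattern}

\begin{lemma}\label{lem.closing}
There is a constant $K$ with the following property. Let $k=\lceil\log_2n\rceil+1$. Let $P$ be a locally admissible pattern on a rectangle of width at most $n$, which contains the row $y_0$ and has top row $y_0+k$. Let $H\ge Kf(n)$. Then there is a locally admissible pattern $P'$ such that:
\begin{itemize}
\item its support is a rectangle with the same columns and bottom row, and top row $y_0+H$;
\item it coincides with $P$ strictly below row $y_0$;
\item its top row is the front of a wall of direction $N$, with opaque columns and no lateral border.
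\end{itemize}
The same holds for the three other sides.
\end{lemma}

\noindent\textbf{Idea of the proof:} \textit{the cells which cross row $y_0$ are continued as in $P$ for at most $k$ rows, which is enough to close their counters. Above them, new cells merge until one of them spans the whole width. This last one is the wall. A cell which cannot merge yet waits, in the form of an old cell.}

\begin{proof}\leavevmode
\begin{enumerate}
\item \textbf{Inherited cells:}
A cell of $P$ is \emph{inherited} if it meets row $y_0$. Erase the cells which lie entirely above this row. The \emph{deadline} of an inherited cell is its highest row in $P$, except that an old $S$-cell has deadline $y_0$. An old $N$-cell, inherited or new, is called \emph{waiting}.

An inherited cell ends at its deadline, or possibly earlier if it is waiting. Its top side becomes a linked front if its direction is $N$, a linked head if it is $E$, and a sealed back if it is $S$.

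\item \textbf{Merging:}
Suppose that the cells are defined up to a row $y\ge y_0$. The cells which \emph{stop} at row $y$ are those with deadline $y$, together with the waiting cells adjacent to them in this row. Above each maximal interval $I$ of row $y$ covered by stopping cells, start a new $N$-cell with a proper back and the same columns as $I$.
\begin{itemize}
\item If $I$ is the whole row, this is the \emph{final} cell. It is young and live, and it extends up to row $y_0+H$.
\item Otherwise, if $I$ is the top of a single young $N$-cell, the new cell is old and has no deadline.
\item In the remaining cases it is young and has $\lceil\log_2|I|\rceil+1\le k$ rows, which fixes its deadline.
\end{itemize}
New cells have no border on the lateral boundary of the support. Their heads are free, and their fronts are linked, except for the final cell.

Two waiting cells are never horizontally adjacent. This holds in row $y_0$ by (C3). Afterwards, a waiting cell stops as soon as a neighbor does, and a new waiting cell is created only when no neighbor is waiting or stopping.

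\item \textbf{Duration:}
A cell with a deadline stops within $k$ rows. A new waiting cell has a neighbor with a deadline, and it stops together with a neighbor. Follow upwards the interval occupied by a given cell, until it is merged with another one. It is occupied by this cell, then by at most one new young cell, then by at most one new waiting cell.

So the number of cells in a row is at least halved every $3k+1$ rows, until the final cell starts. This happens below row $y_0+Ck^2$. For $K$ large, the thickness $t$ of the final cell is therefore at least $Kf(n)/2$, and at least $k$ and $t_0$.

\item \textbf{Rules of the cells layer:}
Rule (C1) holds because inherited $E$-cells have linked heads. The walls of $P'$ other than the final cell have their thickness from $P$, which gives (C5).

For (C2), the links on top sides hold by construction. A lateral link from an inherited cell leads to an inherited cell of direction $E$ or $W$. In $P$ this second cell reaches at least as high as the first, and it is not shortened. So the link persists.

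For (C3), the cover of a waiting cell is young by construction. Above row $y_0$ there is no old $S$-cell, and waiting cells are not adjacent. The relations between cells of directions $E$ and $W$ are those of $P$.

For (C4), consider first an $N$-cell with a new young cover, built on an interval $I$.
\begin{itemize}
\item If $I$ contains several cells, point to a side on which the cover extends further.
\item If $I$ is the whole row and a single cell, the rule is void.
\item Otherwise the cell is an inherited waiting cell which stops alone, at its top row in $P$. Keep its pointer from $P$. The designated site is either outside the support, or in an inherited neighbor which has not stopped. By (C4) in $P$, this neighbor has direction $E$ or $W$.
\end{itemize}
Consider next an inherited cell of direction $E$ or $W$ whose pointer designates its upper end. The designated site is in the cover, or directly above the cover and thus in a new $N$-cell. In both cases the rule holds. The other instances of (C4) are unchanged.

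\item \textbf{Contents of the inherited cells:}
Keep the basis, counters, rulers and labels from $P$. Shortening a cell only removes constraints between its sites. In these layers, the only constraint that its new top side adds inside the cell is the rule at the end of a counter. This matters for a young cell without a top border in $P$. Such a cell contains the $k$ rows above $y_0$, and we rewrite its horizontal counter in these rows with Lemma~\ref{lem.counter}.

\item \textbf{Contents of the new cells:}
Fill the basis layer with a pattern of $Y$. Copy the input symbols from below wherever there is a link, and use unmarked zeros elsewhere.

In a new cell other than the final one, the counters exist by Lemma~\ref{lem.counter} and the ruler by Lemma~\ref{lem.ruler}. Take zero label bits, the mark $\dashv$ on the back, and a blank comparator.

In the final cell, the horizontal counter exists because $t\ge k$. The cell has no lateral border, so the vertical counter can have mode \texttt{keep} everywhere. The ruler is given by Lemma~\ref{lem.ruler} and the label by Lemma~\ref{lem.label}, with the marks $\vdash$ and $\dashv$ on the front and back. Here we run the comparator as if the lateral boundaries of the support were barriers.

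\item \textbf{Shadows:}
Keep the shadows up to row $y_0$. Put all higher sites in $\Sigma_N$ and $\Sigma_W$, and none in $\Sigma_S$ or $\Sigma_E$. Make the columns of new cells opaque. Make the rows above $y_0$ of the cells of direction $E$ or $W$ non-opaque.

Rule (S2) holds because the first two shadows spread upwards and the last two downwards. The only new instances of (S3) concern the sealed backs of inherited $S$-cells. They require the site above not to be in $\Sigma_E$, which is the case. The only new instances of (S1) concern the head corners of inherited $E$-cells. They require the site above to be in $\Sigma_N$ and not in $\Sigma_E$, which is also the case.\qedhere
\end{enumerate}
\end{proof}

\subsection{Completing patterns}

\begin{lemma}\label{lem.extension}
Let $n$ be large enough, and let $P$ be locally admissible on a rectangle with sides at most $n$. After removing $\lceil\log_2n\rceil+4$ lines on each side of $P$, one obtains a pattern of the language of $X$.
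\end{lemma}

\begin{proof}
We may assume that the remaining rectangle is not empty. Since $f(n)=o(n)$, we have $Kf(3n)\le n$ for large $n$. Apply Lemma~\ref{lem.closing} to the four sides in turn, with the bound $3n$ on the width and with $H=n$. This changes at most $\lceil\log_2 3n\rceil+2\le\lceil\log_2n\rceil+4$ lines on each side.

The result is locally admissible, has sides at most $3n$, and its support contains the $n$-neighborhood of the unchanged rectangle. Repeat with $3n$ in place of $n$. The second round changes fewer than $n/2$ lines on each side, and so on. The unchanged rectangles increase to $\Z^2$, so the patterns converge to a configuration of $X$.
\end{proof}

\subsection{Gluing two blocks}

\begin{proposition}\label{prop.gluing}
The subshift $X$ is $O(f)$-block gluing, and its language is decidable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.extension}, a pattern is in the language if and only if it lies at the center of a locally admissible block of a size computable from its own. This is decidable.

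Let $p,q$ be $n$-blocks of the language, and let $\|u\|_\infty\ge n+K'f(n)$, where $K'$ is a large constant. By symmetry, assume that $D=u_2\ge|u_1|$. Put $k=\lceil\log_2 6D\rceil+1$.

\begin{enumerate}
\item \textbf{The gap is wide enough:}
We claim that $D-n-2\ge2Kf(6D)$. If $D\le2n$, this follows from $f(6D)\le12cf(n)$. If $D>2n$, it follows from $D-n>D/2$ and $f(6D)=o(D)$, because $D\ge K'$ is large.

\item \textbf{Closing the facing sides:}
Take a configuration with $q$ on $[0,n-1]^2$, and restrict it to $[-2D,3D]\times[-D,n+k]$. Take a configuration with $p$ at position $u$, and restrict it to $[-2D,3D]\times[D-1-k,3D]$. Close the top of the first pattern and the bottom of the second, with values of $H$ whose sum is $D-n-2$. The blocks are unchanged, and the two supports are now adjacent.

\item \textbf{Joining them:}
The line of contact separates two live fronts, with opaque columns and without head corners. No rule crosses such a line. So the union is locally admissible. Its sides are at most $6D$, and both blocks are at distance at least $D$ from its boundary. Lemma~\ref{lem.extension} gives a configuration which contains them.\qedhere
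\end{enumerate}
\end{proof}

\section{Aperiodicity of $X$}\label{sec.aperiodicity}

\subsection{Tracks spiral outwards}

Let $W_0$ be a wall and let $p_0$ be a site of its front. Let $s_i$ be the part of the track of $W_i$ which starts at $p_i$. If it is finite, call its last site $p_{i+1}$, and let $W_{i+1}$ be the successor of $W_i$. If it is infinite, the sequence ends. The segments $s_i$ have lengths $|s_i|\ge1$, and the path they form turns left at each $p_i$.

\begin{lemma}\label{lem.spiral}
We have $|s_{i+2}|>|s_i|$ whenever $s_{i+2}$ is defined. Consequently, for every $\ell$, some $s_i$ has length at least $\ell$ and starts within distance $\ell$ of $p_0$.
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item \textbf{Tracks do not cross:}
A rightward track lies on the front of a live $S$-cell and then in $E$-cells. A downward track lies on the front of a live $W$-cell and then in $S$-cells. So they can meet only on the front of this live $S$-cell, and the downward track stops there.

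\item \textbf{No inward turn:}
Suppose that $|s_{i+2}|\le|s_i|$. After a rotation, $s_i$ goes right, $s_{i+1}$ up and $s_{i+2}$ left. Then $s_{i+3}$ goes down, in a column which meets $s_i$. If it reached $s_i$, we would have $W_{i+4}=W_i$ by the first step, contrary to Lemma~\ref{lem.cycle}. So $|s_{i+3}|<|s_{i+1}|$. Repeating the argument gives $|s_{j+2}|<|s_j|$ for all $j>i$, which is impossible for positive integers.

\item \textbf{Distance:}
Let $i$ be the first index with $|s_i|\ge\ell$. Each coordinate of $p_i-p_0$ is an alternating sum of increasing numbers smaller than $\ell$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Invariant measures without live cells}

We use Poincar\'e recurrence in the following form. Under a shift-invariant probability measure, a local property which holds at a site almost surely holds at infinitely many sites of each horizontal or vertical half-line from this site.

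\begin{lemma}\label{lem.measures}
Let $\mu$ be an invariant probability measure on $X$.
\begin{enumerate}
\item Almost surely, every live cell has a successor.
\item If almost surely there is no live cell, then almost surely the plane is a single cell.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item \textbf{Successors:}
Consider a live $N$-cell. By recurrence there is a border below its front, so its thickness is finite. It is young, so it has a head by Lemma~\ref{lem.counter}. By recurrence again, the half-line on the left of its head corner meets an $N$-cell. So its track cannot stay in $W$-cells forever, and it stops.

\item \textbf{Strips:}
Assume now that all fronts are linked. By (C2), if a site is in an $N$-cell, so is the site above. If two horizontally adjacent sites are in the same $N$-cell, the two sites above are also in a common $N$-cell. By recurrence, applied to their negations, each of these two properties holds along a whole column as soon as it holds somewhere in it. The same is true for the other directions, with rows for $E$ and $W$.

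So either all directions are vertical or all are horizontal. Suppose that they are vertical. The plane is cut into vertical strips, and each strip is a stack of cells of the same direction and the same width. By recurrence, either all strips have finite width or there is only one.

\item \textbf{Strips of finite width:}
A young cell has finite height by Lemma~\ref{lem.counter}. It therefore covers a cell of the same width, which contradicts (C4). So all cells are old, which contradicts the second part of (C3).

\item \textbf{A single strip:}
If there is a border, then by recurrence all cells have finite height. Their width is infinite, so they are old by Lemma~\ref{lem.counter}. This contradicts the first part of (C3).\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop.aperiodic}
If $Y$ is aperiodic, then $X$ is aperiodic.
\end{proposition}

\begin{proof}
Let $x\in X$ have finite orbit, and apply Lemma~\ref{lem.measures} to the uniform measure on this orbit. If $x$ has a live cell, then it has a wall, and the tracks of all its walls are finite. There are finitely many walls up to the periods of $x$, so these tracks have bounded length. This contradicts Lemma~\ref{lem.spiral}. Hence $x$ is a single cell, and its basis layer is a configuration of $Y$ with finite orbit.
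\end{proof}

\section{Entropy of $X$}\label{sec.entropy}

In this section we assume that $\sum f(2^i)/2^i=\infty$.

\subsection{Sets with empty rectangles at all scales}

Fix $a>0$. A \textbf{rectangle of order $i$} has sides $2^i$ and $\lceil af(2^i)\rceil$, in either orientation.

\begin{lemma}\label{lem.porous}
Let $Z\subset\Z^2$ and $A\ge1$. Suppose that for all $v\in Z$ and $i\ge i_0$, the ball of radius $A2^i$ around $v$ contains a rectangle of order $i$ disjoint from $Z$. Then $|Z\cap Q|/|Q|\to0$ as the side of the square $Q$ tends to infinity.
\end{lemma}

\begin{proof}
Increase $i_0$ so that $\lceil af(2^i)\rceil\le2^i$ for $i\ge i_0$. Fix $m\ge i_0$, and let $Q'$ be the $A2^m$-neighborhood of $Q$. The constants $B,B',B''$ below depend only on $a$, $A$ and $f$.

\begin{enumerate}
\item \textbf{Selection:}
Go through the rectangles contained in $Q'$ and disjoint from $Z$, by decreasing order from $m$ to $i_0$. Select each one which is disjoint from those already selected. If $n_j$ rectangles of order $j$ are selected, then
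\[\sum_jn_j\,2^j\,af(2^j)\le|Q'|.\]

\item \textbf{One scale:}
Let $i_0\le i\le m$ and $v\in Z\cap Q$. The rectangle of order $i$ given by the hypothesis meets a selected rectangle of some order $j\ge i$. The site $v$ is outside this rectangle, at distance at most $A2^i$. There are at most $B2^{i+j}$ such sites for each selected rectangle. Hence
\[|Z\cap Q|\le B\,2^i\sum_{j\ge i}n_j2^j.\]

\item \textbf{Sum over the scales:}
By~\eqref{eq.regular}, $\sum_{i\le j}f(2^i)\le Cf(2^j)$. Multiply the last inequality by $f(2^i)/2^i$ and sum:
\[|Z\cap Q|\sum_{i=i_0}^m\frac{f(2^i)}{2^i}\le B\sum_jn_j2^j\sum_{i\le j}f(2^i)\le B'\sum_jn_j2^jf(2^j)\le B''|Q'|.\]
Let the side of $Q$ tend to infinity, and then let $m$ tend to infinity.\qedhere
\end{enumerate}
\end{proof}

\subsection{Walls have density zero}

\begin{lemma}\label{lem.nowalls}
Under any invariant probability measure on $X$, there is almost surely no live cell.
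\end{lemma}

\begin{proof}
For a configuration and an integer $s$, let $Z_s$ be the set of sites which are within distance $s$ of the front of a wall of each of the four directions.

\begin{enumerate}
\item \textbf{Empty rectangles:}
Let $v\in Z_s$ and $\ell=2^{i+1}$. By Lemma~\ref{lem.spiral}, some segment of length more than $4\ell$ starts on the front of a wall $W$, within distance $s+4\ell+1$ of $v$.

If its first $2\ell$ sites are in $W$, then $W$ has thickness at least $f(2\ell)/C$ by Lemma~\ref{lem.ruler}. So a rectangle with sides at least $\ell$ and $f(\ell)/C$ lies in $W$ along these sites. It meets no front of another direction.

Otherwise the head corner of $W$ is among these sites, and the track does not stop on the next $2\ell$ sites. Lemma~\ref{lem.shadow} then gives a rectangle of the same size which avoids the live fronts of one direction.

In both cases, removing $s$ lines on each side leaves a rectangle disjoint from $Z_s$. So $Z_s$ satisfies the hypothesis of Lemma~\ref{lem.porous}, for suitable $a$, $A$ and $i_0$.

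\item \textbf{Conclusion:}
By Lemma~\ref{lem.porous} and dominated convergence, the origin is in $Z_s$ with probability zero. So almost surely all the sets $Z_s$ are empty. On the other hand, by Lemma~\ref{lem.measures}, a live cell almost surely has four successive successors. These are walls of the four directions, so some $Z_s$ is then non-empty.\qedhere
\end{enumerate}
\end{proof}

\subsection{Value of the entropy}

\begin{proposition}\label{prop.entropy}
We have $h(X)=h(Y)$.
\end{proposition}

\begin{proof}
Let $X_\infty\subset X$ be the subshift of configurations without borders. By Lemmas~\ref{lem.nowalls} and~\ref{lem.measures}, it carries every invariant measure of $X$. The variational principle gives $h(X)=h(X_\infty)$.

The basis layer of a configuration of $X_\infty$ is in $Y$. We count the patterns of the other layers in an $n$-block.
\begin{itemize}
\item The direction and the age are constant.
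\item The label symbols, input symbols, ticks and opacities are constant along lines. Together with the boundary of the block, they determine the ruler and the comparator.
\item A counter is determined by its first line and its modes, and there are $O(n)$ possible words of modes on each line.
\item There is no front, so by (S2) each shadow meets each row of the block in an initial or a final segment.
\end{itemize}
Hence $N_n(X_\infty)\le2^{O(n\log n)}N_n(Y)$, and $h(X_\infty)\le h(Y)$. The reverse inequality holds because $X$ contains a copy of $Y$.
\end{proof}

Propositions~\ref{prop.gluing}, \ref{prop.aperiodic} and~\ref{prop.entropy} prove Theorem~\ref{thm.embedding}.

\subsection{Remaining questions}

The subshifts constructed here have decidable language. By~\cite{GH}, they cannot have non-computable entropy when $\sum f(n)/n^2$ converges at a computable rate. The arXiv version of~\cite{GH} states in a corollary that the entropy is then computable for all $f$-block gluing SFTs. The decidability argument given there glues a block to a surrounding annulus, which requires irreducibility rather than block gluing. We have not used this corollary, and we can neither prove nor refute it.

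\begin{question}
Is there a $\Z^2$-SFT with non-computable entropy which is $f$-block gluing, for some $f$ such that $\sum f(n)/n^2$ converges at a computable rate?
\end{question}

The exponent $15/16$ comes from the counting in Lemmas~\ref{lem.cycle} and~\ref{lem.label}, and we have not optimized it. The best obstruction we know is the one of~\cite{GS} for $f(n)=o(\log n)$. Without the finite type assumption there is no obstruction at all, since strongly irreducible $\Z^2$-subshifts without periodic points exist~\cite{H}.

\begin{question}
What is the infimum of the exponents $\beta$ for which an aperiodic $O(n^\beta)$-block gluing $\Z^2$-SFT exists? Is it positive?
\end{question}

\end{document}
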